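\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{example}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\length}{\operatorname{length}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Minimal discs in CAT(0) spaces\\ and the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Stadler's theorem that minimal discs in CAT(0) spaces are
local embeddings outside a set of isolated branch points. It consists of three
applications of the Schwarz lemma. The branch set is finite if the boundary has finite
total curvature. An explicit example shows that, contrary to the original statement,
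finite length is not enough.

The same method yields the F\'ary--Milnor theorem for CAT(0) spaces.
\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

A solution of Plateau's problem in $\R^n$ is an immersion except at isolated points,
because its derivative is holomorphic. Plateau's problem can also be solved in CAT(0)
spaces, by work of Alexander Lytchak and Stefan Wenger \cite{LW17} and of Chang-Yu Guo
and Wenger \cite{GW}. There is no holomorphic derivative in this setting. Nevertheless,
Stephan Stadler \cite{St} discovered that the solutions are still local embeddings away
from isolated points. Paul Creutz and Matthew Romney \cite{CR} showed that this can fail
in spaces whose isoperimetric constant is arbitrarily close to the Euclidean one.

The purpose of this paper is to give an elementary proof of Stadler's structure theorem.
Let $D\subset\C$ be the open unit disc and write $|x,y|$ for distances in a metric
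space $X$. We call $a\in D$ a {\em branch point} of a map $u:\bar D\to X$ if
\[
|u(z),u(a)|=O(|z-a|^2)\qquad\text{as }z\to a .
\]
For smooth maps this is the usual condition $du_a=0$.

\begin{theorem}\label{thm:main}
Suppose that $u:\bar D\to X$ is a minimal disc spanning a rectifiable Jordan curve $\Ga$
in a CAT(0) space $X$, and let $B\subset D$ be its set of branch points. Then $u$ is a
local embedding on $D\setminus B$, and every compact subset of $D$ contains only
finitely many points of $B$.
\end{theorem}

The space $X$ need not be locally compact. Theorem~1 of \cite{St} asserts, under the same
hypotheses, that the exceptional set is finite in all of $D$. We do not prove this,
because it is false. Global finiteness requires an assumption on the boundary.

\begin{theorem}\label{thm:finite}
If, in Theorem~\ref{thm:main}, the curve $\Ga$ has finite total curvature $\ka$, then
$B$ is finite, and $\#B\le\frac{\ka}{4}-1$.

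On the other hand, two Euclidean planes glued along a line contain a minimal disc which
spans a rectifiable Jordan curve and fails to be locally injective at infinitely many
interior points.
\end{theorem}

The argument in \cite{St} gives a local embedding at all points where the intrinsic cone
angle of the disc is less than $4\pi$. The remaining points are isolated, but they can
accumulate at the boundary, as they do in our example. This does not affect the main
application in \cite{St}, the extension of the theorem of Istv\'an F\'ary \cite{Fa} and
John Milnor \cite{Mi} to CAT(0) spaces. We give a direct proof of that result too.

\begin{theorem}[F\'ary--Milnor]\label{thm:fm}
If, in Theorem~\ref{thm:main}, the curve $\Ga$ has finite total curvature $\ka$, then
every point of $X$ has at most $\frac{\ka}{2\pi}$ preimages in $\bar D$. In particular,
a Jordan curve with $\ka<4\pi$ bounds an embedded disc.
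\end{theorem}

\subsection{Overview and further results}

{\em On the structure theorem.}

The proof in \cite{St} factors $u$ through the intrinsic CAT(0) disc of Lytchak and
Wenger \cite{LW18a,LW18b}. It develops a theory of area minimizing maps on such discs,
shows by cut and paste that they are stable under ultralimits, and analyzes their
blow-ups. We need none of these steps. We stay in the conformal parametrization and use
two real functions: the distance $|u,p|$ to a point $p\in X$, and the conformal factor
$\lambda$ of $u$. Both have subharmonic logarithms, so both obey the Schwarz lemma.

If $u(a)=u(b)$ with $a\ne b$, the Schwarz lemma bounds $|u(z),u(a)|$ by a multiple of
$|z-a||z-b|$. Letting $a$ and $b$ merge, we see that $u$ can only fail to be locally
injective at a branch point. A second application shows that $\lambda$ vanishes at
least linearly at a branch point, and a third shows that such zeros are isolated. The
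complete proof is Lemma~\ref{lem:schwarz} together with
Subsections~\ref{sub:two} and~\ref{sub:proof}. About maps into CAT(0) spaces it uses
only the two standard theorems stated in Subsection~\ref{sub:plateau}.

The ingredients have a history. Edwin Beckenbach and Tibor Rad\'o \cite{BR} introduced
log-subharmonic functions and the Schwarz lemma into the study of Euclidean minimal
surfaces. Inequality \eqref{eq:gs} below goes back to Misha Gromov and Richard Schoen
\cite{GS}. The subharmonicity of $\log\lambda$ is a theorem of Chikako Mese \cite{Me01}.
We include a short proof of it, which adapts the difference quotients of Nicholas
Korevaar and Schoen \cite{KS}. Christine Breiner and Mese \cite{BM} proved and used the
discreteness of points of high order in their work on harmonic branched coverings of
surfaces.

Stadler also obtains a local bilipschitz estimate \cite[Theorem~4]{St}. For minimal
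discs, a variant of our argument recovers it. Let $d_u(z,w)$ be the {\em intrinsic
distance}, that is, the infimum of $\length(u\circ c)$ over all paths $c$ from $z$ to $w$.

\begin{theorem}\label{thm:bilip}
In Theorem~\ref{thm:main}, each point of $D\setminus B$ has a neighborhood on which
$|u(z),u(w)|\le d_u(z,w)\le C\,|u(z),u(w)|$ for some constant $C$.
\end{theorem}

{\em On boundaries of finite total curvature.}

For Theorem~\ref{thm:finite} we smooth $\lambda$ and apply the Gauss--Bonnet formula to a
polygon which solves a finite-dimensional minimum problem. We have not tried to optimize
the constant.

For Theorem~\ref{thm:fm} we follow, as does \cite{St}, the plan of Tobias Ekholm, Brian
White and Daniel Wienholtz \cite{EWW}: the multiplicity of $p$ is bounded by the angle
under which $\Ga$ is seen from $p$. Here that bound comes from the flux of $\log|u,p|$,
so neither the disc nor the space has to be extended. We do not treat the rigidity case
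$\ka=4\pi$, for which see \cite{St}.

\tableofcontents

\section{Preliminaries}

\subsection{Generalities}

We write $D_s(z)\subset\C$ for the open disc of radius $s$ around $z$, and set
$D_s=D_s(0)$ and $S^1=\partial D$. For $a\in D$ let
\[
\varphi_a(z)=\frac{z-a}{1-\bar az}.
\]
A map is {\em short} if it is $1$-Lipschitz. CAT(0) spaces are complete, and our
reference for them is \cite{AKP}. The angle at $p$ between the geodesics to $x$ and $y$
is $\angle_p(x,y)$. The completed space of directions at $p$ is $\Sigma_pX$.

\subsection{Subharmonic functions}

A function $f\geq0$ on a plane domain is {\em log-subharmonic} if $\log f$ is subharmonic
or $f\equiv0$. Besides the maximum principle and the removability of isolated
singularities, we use the following textbook facts \cite[Chapters 2 and 3]{Ra}.

\begin{itemize}
\item[(S1)] If $h\in L^1_{loc}$ and $\Delta h\ge0$ weakly, then $\Delta h$ is a locally
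finite measure. Moreover, $h$ has a subharmonic representative, given at each point by
the limit of the averages of $h$ over small discs.
\item[(S2)] If subharmonic functions $h_t$ decrease to $h\not\equiv-\infty$ as $t\to0$,
then $h$ is subharmonic and $h_t\to h$ in $L^1_{loc}$. Hence
$\liminf\Delta h_t(U)\ge\Delta h(U)$ for open sets $U$.
\item[(S3)] A function $f\ge0$ is log-subharmonic if and only if $f\,|e^q|$ is
subharmonic for every complex polynomial $q$. In particular, sums and mollifications of
log-subharmonic functions are log-subharmonic.
\end{itemize}

\begin{lemma}[Schwarz lemma]\label{lem:schwarz}
Let $f$ be log-subharmonic on $D$, and let $A$ be the set of points $a\in D$ at which
$f(z)=O(|z-a|)$.
\begin{enumerate}
\item[(i)] If $f\le M$, then $f\le M\,|\varphi_{a_1}\cdots\varphi_{a_n}|$ for any
distinct $a_1,\dots,a_n\in A$.
\item[(ii)] If $f\not\equiv0$, then $\Delta\log f$ has mass at least $2\pi$ at each point
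of $A$. In particular, $A$ meets every compact subset of $D$ in a finite set.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log f-\sum_j\log|\varphi_{a_j}|$ is subharmonic away from the $a_j$ and
bounded above near them. So it extends to a subharmonic function on $D$. Since
$|\varphi_a|=1$ on $S^1$, the maximum principle gives (i). Since
$\Delta\log|\varphi_a|=2\pi\delta_a$, we also get (ii).
\end{proof}

\section{Minimal discs}

\subsection{Harmonic maps and the Plateau problem}\label{sub:plateau}

Let $X$ be a CAT(0) space. A Sobolev map from a plane domain to $X$ is {\em harmonic} if
it minimizes the Korevaar--Schoen energy for its boundary values \cite{KS}. For a locally
Lipschitz map $v$, this energy is the integral of
$e(v)=|\partial_xv|^2+|\partial_yv|^2$, the sum of the squared speeds in the coordinate
directions. Harmonicity is preserved by restriction and by conformal changes of the
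parameter.

A {\em minimal disc spanning} a Jordan curve $\Ga\subset X$ is a map of least energy among
all maps in $W^{1,2}(D,X)$ whose trace is a monotone parametrization of $\Ga$. The
Reshetnyak energy, used in \cite{St}, has the same minimizers \cite[Section~11]{LW17}.
The next two results are recorded in this form in \cite[Section~4]{LS}.

\begin{theorem}[\cite{KS,LW17,GW}]\label{thm:plateau}
Every rectifiable Jordan curve in $X$ is spanned by a minimal disc. Any such disc $u$ is
continuous on $\bar D$, and is harmonic and locally Lipschitz in $D$. It is also
conformal: for almost every $z\in D$ the limit
\[
\lambda(z)=\lim_{w\to z}\frac{|u(w),u(z)|}{|w-z|}
\]
exists.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2(b)]{Fu}}]\label{thm:convex}
The composition of a harmonic map into a CAT(0) space with a continuous convex function
is subharmonic.
\end{theorem}

If $v,w$ are harmonic maps into $X$, then $(v,w)$ is a harmonic map into $X\times X$,
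where the metric of $X$ is a convex function. Hence {\em the distance $|v,w|$ between two
harmonic maps is subharmonic}.

From now until the end of Section~\ref{sec:fm}, $u$ is a minimal disc as in
Theorem~\ref{thm:main} and $\lambda$ is its conformal factor. As $u$ is not constant,
$\lambda$ does not vanish almost everywhere.

\subsection{Two log-subharmonic functions}\label{sub:two}

\begin{lemma}\label{lem:r}
For every $p\in X$, the function $r=|u,p|$ is log-subharmonic on $D$.
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be a Lipschitz function with compact support in $D$, and put
$f=1-\tau\eta$ for small $\tau>0$. Let $v(z)$ be the point at distance $f(z)r(z)$ from
$p$ on the geodesic from $p$ to $u(z)$. If primes denote values at a second point,
triangle comparison gives
\[
|v,v'|^2-(fr-f'r')^2\le ff'\big(|u,u'|^2-(r-r')^2\big).
\]
Since $e(u)=2\lambda^2$, it follows that
\begin{align*}
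e(v)&\le|\nabla(fr)|^2+f^2(2\lambda^2-|\nabla r|^2)\\
&=e(u)-\tau\big(4\eta\lambda^2+\nabla\eta\cdot\nabla r^2\big)+O(\tau^2).
\end{align*}
As $u$ is harmonic, we conclude that
\begin{equation}\label{eq:gs}
\Delta r^2\ge4\lambda^2
\end{equation}
weakly. For $t>0$ put $h_t=\frac12\log(r^2+t^2)$. The chain rule and
$|\nabla r|\le\lambda$ give
\begin{equation}\label{eq:ht}
\Delta h_t\ge\frac{2\lambda^2}{r^2+t^2}-\frac{2r^2|\nabla r|^2}{(r^2+t^2)^2}
\ge\frac{2t^2\lambda^2}{(r^2+t^2)^2}\ge0 .
\end{equation}
The functions $h_t$ decrease to $\log r$, so (S2) applies.
\end{proof}

\begin{lemma}[Mese]\label{lem:lambda}
After a change on a null set, $\lambda$ is log-subharmonic on $D$.
\end{lemma}

\begin{proof}
Let $q$ be a polynomial. On a given disc with closure in $D$, the map
$z\mapsto z+\tau e^{q(z)}$ is a conformal embedding into $D$ for small $\tau>0$.
Therefore the functions
\[
z\mapsto\tfrac1\tau\,\big|u(z+\tau e^{q(z)}),u(z)\big|
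\]
are subharmonic there. They are uniformly bounded and converge almost everywhere to
$\lambda|e^q|$ as $\tau\to0$. Thus $\Delta(\lambda|e^q|)\ge0$ weakly. Using the case
$q=0$, replace $\lambda$ by its subharmonic representative. Since $|e^q|$ is continuous,
(S1) shows that $\lambda|e^q|$ is then subharmonic for every $q$. Now apply (S3).
\end{proof}

We always use this representative of $\lambda$.

\subsection{Branch points}\label{sub:proof}

Since $u$ is locally Lipschitz, every zero of $f=|u,p|$ in $D$ belongs to the set $A$ of
Lemma~\ref{lem:schwarz}. Put $M=\diam u(\bar D)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $u$ is not injective on any neighborhood of $a\in D$. Choose $a_k\ne b_k$,
both converging to $a$, with $u(a_k)=u(b_k)$. By Lemmas~\ref{lem:r}
and~\ref{lem:schwarz}(i),
\[
|u(z),u(a_k)|\le M\,|\varphi_{a_k}(z)|\,|\varphi_{b_k}(z)| .
\]
In the limit $|u(z),u(a)|\le M|\varphi_a(z)|^2$, so $a\in B$. Thus each point of
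$D\setminus B$ has a compact neighborhood on which $u$ is injective, and hence an
embedding.

Next, Lemma~\ref{lem:schwarz}(i), rescaled to a disc $D_s(z)\subset D$, gives
\begin{equation}\label{eq:grad}
|u(w),u(z)|\le\frac{\diam u(D_s(z))}{s}\,|w-z|\qquad\text{for }w\in D_s(z).
\end{equation}
Let $a\in B$, let $z$ be close to $a$, and take $s=|z-a|$. Then
$\diam u(D_s(z))=O(s^2)$. So \eqref{eq:grad} yields $\lambda(z)\le C|z-a|$ near $a$, first
almost everywhere and then, by (S1), everywhere. By Lemmas~\ref{lem:lambda}
and~\ref{lem:schwarz}(ii), a compact subset of $D$ contains only finitely many such
points $a$.
\end{proof}

\subsection{The bilipschitz estimate}

We repeat the first step above with two approximate zeros in place of two exact ones.

\begin{proof}[Proof of Theorem~\ref{thm:bilip}]
The first inequality is clear. Suppose that the second fails on every neighborhood of
$a\in D$. Then there are $a_k,b_k\to a$ and $\eps_k\to0$ with
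$|u(a_k),u(b_k)|<\eps_k\,d_u(a_k,b_k)$. Fix $\beta\in(0,1)$. For large $k$ set
\[
\eps=\eps_k,\quad s=|a_k-b_k|,\quad r=|u,u(a_k)|,\quad
\Pi=|\varphi_{a_k}\varphi_{b_k}|,\quad m=\sup_{D_{3s}(a_k)}r .
\]
Below, $C$ denotes constants independent of $k$. By \eqref{eq:grad}, $u$ is
$\frac{2m}{s}$-Lipschitz on $D_{2s}(a_k)$. Hence $d_u(a_k,b_k)\le2m$ and
$r(b_k)\le2\eps m$. It follows that $r\le4\eps m$ on
$N=D_{\eps s}(a_k)\cup D_{\eps s}(b_k)$.

Let $Q>0$ be the maximum of $r/\Pi^\beta$ on $\bar D\setminus N$. This function is
log-subharmonic, so $Q$ is attained on $S^1$ or on $\partial N$. The function $r$ takes
the value $m$ on $\partial D_{3s}(a_k)$, where $\Pi\le Cs^2$. So $m\le CQs^{2\beta}$. On
$\partial N$ we have $\Pi\ge\eps s^2/C$, and therefore
\[
\frac{r}{\Pi^\beta}\le\frac{C\eps m}{(\eps s^2)^\beta}\le C\eps^{1-\beta}Q<Q
\]
for large $k$. Thus $Q$ is attained on $S^1$, and $r\le M\Pi^\beta$ outside $N$. Letting
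$k\to\infty$ and then $\beta\to1$, we obtain $|u,u(a)|\le M|\varphi_a|^2$. Hence $a\in B$.
\end{proof}

\section{Counting branch points}

\subsection{Total curvature}

The {\em total curvature} of a closed geodesic polygon $P$ with cyclically ordered
vertices $x_i\ne x_{i+1}$ is
\[
\ka(P)=\sum_i\big(\pi-\angle_{x_i}(x_{i-1},x_{i+1})\big).
\]
The total curvature of a Jordan curve is the supremum of $\ka(P)$ over all inscribed
polygons. The next lemma is a version of F\'ary's inequality between length and total
curvature. See \cite{CE} for related Euclidean estimates.

\begin{lemma}\label{lem:fary}
Let $P$ be a closed polygon in $X$ with vertices $x_i$. If $|x_i,y_i|\le t$ for all $i$,
then $\sum_i|y_i,y_{i+1}|\ge\length(P)-\ka(P)\,t$.
\end{lemma}

\begin{proof}
Put $t_i=|x_i,y_i|$ and $\alpha_i^\pm=\angle_{x_i}(y_i,x_{i\pm1})$, with
$\alpha_i^\pm=\frac\pi2$ if $t_i=0$. By Reshetnyak's majorization theorem \cite{AKP},
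there is a convex plane quadrilateral, possibly degenerate, with the same side lengths as
$x_ix_{i+1}y_{i+1}y_i$ and with angles at least as large. Projecting it to the line
through its first side, we find
\[
|y_i,y_{i+1}|\ge|x_i,x_{i+1}|-t_i\cos\alpha_i^+-t_{i+1}\cos\alpha_{i+1}^- .
\]
Now sum over $i$ and use
\[
\cos\alpha_i^++\cos\alpha_i^-\le\max\{0,\pi-\alpha_i^+-\alpha_i^-\}
\le\pi-\angle_{x_i}(x_{i-1},x_{i+1}).\qedhere
\]
\end{proof}

Taking all $y_i$ equal shows that a Jordan curve of finite total curvature is
rectifiable. So it is spanned by a minimal disc.

\subsection{Boundary behavior}

Let $L=\length(\Ga)$. The following is proved just as for holomorphic functions. For the
first claim, compare \cite{Me00}.

\begin{lemma}\label{lem:boundary}
The map $u$ is injective on $S^1$. For $\rho<1$, the curve $u|_{\rho S^1}$ has length at
most $L$. For every closed arc $I\subset S^1$ we have
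$\length(u|_{\rho I})\to\length(u|_I)$ as $\rho\to1$.
\end{lemma}

\begin{proof}
If the monotone map $u|_{S^1}$ were not injective, it would equal a constant $p$ on an
arc. The means of $\log|u,p|$ over $\rho S^1$ would then tend to $-\infty$ as $\rho\to1$.
By Lemma~\ref{lem:r}, they are finite and nondecreasing.

For $\omega=e^{2\pi i/n}$, the function $\sum_{j=1}^n|u(\omega^jz),u(\omega^{j+1}z)|$ is
subharmonic. It is at most $L$ on $S^1$, hence on $D$. Letting $n\to\infty$ gives the
second claim. The third follows from the second by lower semicontinuity of length,
applied to $I$ and to the complementary arc.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:finite}]
An inscribed triangle shows that $\ka\ge2\pi$, so we may assume $B\neq\emptyset$. Let
$a_1,\dots,a_n$ be distinct branch points. By the proof of Theorem~\ref{thm:main},
$\Delta\log\lambda$ has mass at least $2\pi$ at each of them.

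By Lemma~\ref{lem:schwarz}(ii), the zeros of $r_j=|u,u(a_j)|$ in $D$ are isolated. Choose
$\delta>0$ and closed discs $V_j\subset D$ around $a_j$ with $r_j>3\delta$ on
$\partial V_j$. Then $U=\bigcup_j\{z\in V_j:r_j(z)<\delta\}$ is open and contains the
$a_j$. Any path from $U$ to the complement of $\bigcup_jV_j$ has a $u$-image of length
greater than $2\delta$. Fix $K>\ka$, and then $\eps>0$ with
$(2+\ka)\eps<(K-\ka)\delta$.

\medskip
{\em Smoothing.} Choose cyclically ordered points $\zeta_i\in S^1$ such that the points
$x_i=u(\zeta_i)$ cut $\Ga$ into arcs shorter than $\delta$ and span a polygon longer than
$L-\eps$. For almost every $\rho$, the speed of $u$ along $\rho S^1$ is $\lambda$ almost
everywhere. So Lemma~\ref{lem:boundary} provides $\rho<1$ with the following properties.
The disc $D_\rho$ contains the $V_j$, and the points $z_i=\rho\zeta_i$ satisfy
$|u(z_i),x_i|<\eps$. The integral of $\lambda$ is at most $L$ over $\rho S^1$, and less
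than $\delta$ over each arc $z_iz_{i+1}$.

Fix $R\in(\rho,1)$. Let $\chi_\tau$ be a standard radial mollifier at scale $\tau<1-R$,
and put
\[
\sigma=\lambda*\chi_\tau+\frac{\tau}{R^2-|z|^2}\qquad\text{on }D_R .
\]
By (S3), $\sigma$ is log-subharmonic. Hence $S=(D_R,\sigma|dz|)$ is a smooth, complete,
simply connected surface of nonpositive curvature. Its curvature measure is $-\nu$, where
$\nu=\Delta\log\sigma$. As $\tau\to0$, $\sigma$ decreases to $\lambda$. In particular,
$u:S\to X$ is short. By monotone convergence and (S2), we can fix $\tau$ such that, in
$S$, the circle $\rho S^1$ is shorter than $L+\eps$, its arcs $z_iz_{i+1}$ are shorter
than $\delta$, and $\nu(U)>2\pi n-\eps$.

\medskip
{\em A polygon of small total curvature.} Choose points $w_i\in S$ minimizing
\[
F=\sum_i|w_i,w_{i+1}|_S+Kt,\qquad\text{where }t=\max_i|w_i,z_i|_S .
\]
Let $W$ be the closed geodesic polygon which they span in $S$. Lemma~\ref{lem:fary} with
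$y_i=u(w_i)$, and comparison with the choice $w_i=z_i$, give
\[
L-\eps-\ka(t+\eps)+Kt\le F<L+\eps .
\]
Thus $t<\delta$. The open $2\delta$-ball around $z_i$ in $S$ is convex and misses $U$. It
contains $w_i$, $w_{i+1}$ and the arc $z_iz_{i+1}$. So $W$ is homotopic to $\rho S^1$ in
$S\setminus U$, and it winds once around every point of $U$.

Regard consecutive equal points $w_i$ as one vertex, and let $e_j\in[0,\pi]$ be the
exterior angles of $W$. Move each vertex with unit speed along the bisector of its angle.
The length of $W$ initially decreases at the rate $\sum2\sin(e_j/2)$, while $t$ grows at
most at unit rate. By minimality,
\[
\ka(W)=\sum e_j\le\pi\sum\sin(e_j/2)\le\tfrac\pi2K .
\]

\medskip
{\em Gauss--Bonnet.} We claim that $\nu(U)\le\ka(W)-2\pi$. By an arbitrarily small
perturbation, we may assume that the $m$ vertices of $W$ are distinct. Join one of them to
all the others, forming $m-2$ geodesic triangles. Winding numbers add, so the solid
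triangles cover $U$. The $\nu$-measure of each is $\pi$ minus its angle sum. At a vertex of
$W$, the angles of the adjacent triangles add up to at least $\pi-e_j$. Therefore
\[
\nu(U)\le(m-2)\pi-\sum(\pi-e_j)=\ka(W)-2\pi .
\]
Altogether $2\pi n-\eps<\frac\pi2K-2\pi$. Let $\eps\to0$ and then $K\to\ka$.
\end{proof}

\section{The F\'ary--Milnor theorem}\label{sec:fm}

\begin{proof}[Proof of Theorem~\ref{thm:fm}]
Fix $p\in X$, and let $r$ and $h_t$ be as in Lemma~\ref{lem:r} and its proof. We estimate
the mass of $\mu_t=\Delta h_t$ from above and from below.

\medskip
{\em The angle under which $\Ga$ is seen.} Consider polygons $P$ inscribed in $\Ga$, with
vertices $x_0,\dots,x_N$, where $N\geq 2$. If $p\in\Ga$, we require $x_0=p$. Let
$\theta_i$ be the comparison angle at $p$ of the triangle $px_ix_{i+1}$, with $\theta_i=0$
if $p\in\{x_i,x_{i+1}\}$. For all other $i$,
\[
\theta_i\le\pi-\angle_{x_i}(p,x_{i+1})-\angle_{x_{i+1}}(p,x_i).
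\]
Summing and using the triangle inequality for angles, we get $\sum\theta_i\le\ka$ if
$p\notin\Ga$, and
\begin{equation}\label{eq:fan}
\sum\theta_i\le\ka-2\pi+\angle_p(x_1,x_N)\qquad\text{if }p\in\Ga .
\end{equation}
Since $\angle_p(x_i,x_{i+1})\le\theta_i$, inequality \eqref{eq:fan} shows that for
$p\in\Ga$ the arc $\Ga\setminus\{p\}$ projects to a curve of finite length in $\Sigma_pX$.
This curve has limits $\xi^+,\xi^-$ at its two ends. Put $\alpha=\angle(\xi^+,\xi^-)$.

\medskip
{\em The upper bound.} Fix $t>0$ and set $g(s)=s/(s^2+t^2)$. For almost every $\rho$, the
divergence theorem and $|\nabla r|\le\lambda$ give
\[
\mu_t(D_\rho)=\int_{\rho S^1}g(r)\,\partial_\rho r
\le\int_{\rho S^1}g(r)\sqrt{\lambda^2-\dot r^2},
\]
where $\dot r$ is the tangential derivative. Let $\ell_i$ be the length of the arc
$x_ix_{i+1}$ of $\Ga$, and let $g_i$ be the maximum of $g(|\cdot,p|)$ on it. Put
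$d_i=|x_i,x_{i+1}|$ and $r_i=|x_i,p|$. Cut $\rho S^1$ into the corresponding arcs. On each
of them, Cauchy--Schwarz gives
$(\int\sqrt{\lambda^2-\dot r^2})^2\le\int(\lambda-\dot r)\cdot\int(\lambda+\dot r)$.
Letting $\rho\to1$ and using Lemma~\ref{lem:boundary}, we obtain
\[
\mu_t(D)\le\sum g_i\sqrt{\ell_i^2-(r_{i+1}-r_i)^2}
\le\sum g_i\sqrt{\ell_i^2-d_i^2}+\sum g_ic_i ,
\]
where
\[
c_i=\sqrt{d_i^2-(r_{i+1}-r_i)^2}=2\sqrt{r_ir_{i+1}}\,\sin(\theta_i/2).
\]
Now let the mesh of $P$ tend to zero. The first sum on the right is at most
$\max g\cdot\sqrt{L^2-\length(P)^2}$, which tends to zero. In the second sum we have
$\sum c_i\le L$ and, uniformly in $i$, $g_i=g(\sqrt{r_ir_{i+1}})+o(1)$. Since
$sg(s)\le1$, this sum is at most $\sum\theta_i+o(1)$. Hence
\begin{equation}\label{eq:upper}
\mu_t(D)\le
\begin{cases}
\ka&\text{if }p\notin\Ga,\\
\ka-2\pi+\alpha&\text{if }p\in\Ga.
\end{cases}
\end{equation}

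\medskip
{\em Interior preimages.} By Lemma~\ref{lem:schwarz}(ii) and (S2), every neighborhood $V$
of a preimage of $p$ in $D$ satisfies $\liminf_{t\to0}\mu_t(V)\ge2\pi$. By
\eqref{eq:upper}, the number $n$ of these preimages is at most $\frac\ka{2\pi}$. This
settles the case $p\notin\Ga$.

\medskip
{\em The boundary preimage.} Let $p\in\Ga$. By Lemma~\ref{lem:boundary}, it has exactly
one preimage $b\in S^1$. Let $U$ be the intersection of $D$ with a small disc around $b$,
such that $\bar U$ contains no other preimage. It suffices to show that
$\liminf_{t\to0}\mu_t(U)\ge\alpha$. Indeed, \eqref{eq:upper} then gives
$2\pi n+\alpha\le\ka-2\pi+\alpha$, that is, $n+1\le\frac{\ka}{2\pi}$.

We may assume $\alpha>0$. Define $\Phi:X\to\C$ by $\Phi(p)=0$ and
$\Phi(x)=|x,p|\,e^{i\angle_p(\xi^+,x)}$. By angle comparison, $\Phi$ is short. The loop
$\Phi\circ u|_{\partial U}$ lies in the closed upper half-plane and passes through $0$
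only at $b$. Its argument tends to $0$ on one side of $b$ and to $\alpha$ on the other.
So, for $0<\eps<\alpha/2$, there is $s_0>0$ such that this loop winds once around every
point of the sector
\[
\{se^{i\theta}:0<s<s_0,\ \eps<\theta<\alpha-\eps\}.
\]
This sector therefore lies in $\Phi\circ u(U)$. The map $\Phi\circ u$ has modulus $r$, and
its Jacobian is at most $\lambda^2$ in absolute value. By \eqref{eq:ht} and the area
formula,
\[
\mu_t(U)\ge(\alpha-2\eps)\int_0^{s_0}\frac{2t^2s\,ds}{(s^2+t^2)^2}
=(\alpha-2\eps)\,\frac{s_0^2}{s_0^2+t^2}.
\]
Let $t\to0$ and then $\eps\to0$.
\end{proof}

\section{Infinitely many branch points}

The following example proves the second part of Theorem~\ref{thm:finite}.

\begin{example}
Let $X$ consist of two copies $\C_+$ and $\C_-$ of the plane, glued along the real axis.
This is the product of a tree with a line, so it is CAT(0). Put
\[
G(\zeta)=e^{-\zeta}\cos\zeta,\qquad
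\Omega=\{x+iy:\ x>0,\ -\pi<y<\tfrac\pi2\}.
\]
Define $\tilde G:\bar\Omega\to X$ by placing the value $G(x+iy)$ in $\C_+$ if $y\ge0$, and
in $\C_-$ if $y\le0$. This is consistent because $G$ is real on the real axis. Both $G$
and $G'$ are $O(e^{-x})$ on $\bar\Omega$, and we set $\tilde G(\infty)=0$. A Riemann map
extends to a homeomorphism $\psi:\bar D\to\bar\Omega\cup\{\infty\}$. Let
$u=\tilde G\circ\psi$. This map is continuous on $\bar D$. In $D$ it is locally Lipschitz,
conformal and of finite energy. Its boundary curve $\Ga$ has finite length.

The real function $e^{-x}\cos x$ has a local extremum at each of the points
$\frac{3\pi}4+k\pi$, $k\ge0$. So there are infinitely many points of $D$ near which $u$ is
not injective. It remains to check that $\Ga$ is a Jordan curve and that $u$ is a minimal
disc.

\medskip
{\em $\Ga$ is a Jordan curve.} It consists of two paths from $1$ to $0$, one in each
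plane. Each is an arc followed by a spiral, parametrized by $x\ge0$:
\begin{align*}
\text{in }\C_+:&\quad e^{-iy}\cosh y\ \ (0\le y\le\tfrac\pi2),
&&-e^{-x}\big(\sinh\tfrac\pi2\,\sin x+i\cosh\tfrac\pi2\,\cos x\big);\\
\text{in }\C_-:&\quad e^{iy}\cosh y\ \ (0\le y\le\pi),
&&-e^{-x}\big(\cosh\pi\,\cos x+i\sinh\pi\,\sin x\big).
\end{align*}
Along the arcs, the modulus increases strictly from $1$. The spirals are images of a
logarithmic spiral under invertible real linear maps. So all four pieces are injective and
avoid $0$. The first arc lies in $\{\operatorname{Re}\ge0\}$ and the second in
$\{\operatorname{Im}\ge0\}$. For $0<x<\pi$, each spiral lies outside the half-plane of its
arc. For $x\ge\pi$, its modulus is less than $1$. Hence both paths are simple.

The two paths can only meet on the real axis. Apart from the endpoints, their real points
have moduli of the form
\[
\tfrac12(1-e^{-\pi})\,e^{k\pi}\qquad\text{and}\qquad\tfrac12(1+e^{-2\pi})\,e^{l\pi},
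\]
respectively, with integers $k,l$. These never agree, because
$1<\frac{1+e^{-2\pi}}{1-e^{-\pi}}<e^\pi$.

\medskip
{\em $u$ is a minimal disc.} By Theorem~\ref{thm:plateau}, some minimal disc $v$ spans
$\Ga$. Let $\lambda_v$ be its conformal factor, and let $\Pi:X\to\C$ be the short map which
identifies the two planes. The boundary values of $\Pi\circ v$ are a monotone
reparametrization of those of $G\circ\psi$. By the argument principle, at each point $w$
outside the null set $\Pi(\Ga)$, the degree of $\Pi\circ v$ is, up to sign, the number
$N(w)$ of zeros of $G-w$ in $\Omega$. So almost every $w$ has at least $N(w)$ preimages
under the locally Lipschitz map $\Pi\circ v$. The area formula gives
\[
\int_D\lambda_v^2\ \ge\ \int_D|\det d(\Pi\circ v)|\ \ge\ \int_\C N\ =\ \int_\Omega|G'|^2 .
\]
The two ends of this chain are half the energies of $v$ and $u$. Hence $u$ has least
energy as well.
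\end{example}

\end{document}
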